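# Uniqueness without transitivity, and rigidity, for local diffeomorphisms with expanding measures of maximal entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a $C^1$ local diffeomorphism of a closed connected manifold. Suppose that $f$ has a measure of maximal entropy, and that all such measures have only positive Lyapunov exponents. With no transitivity assumption, we prove that this measure is unique and exponentially mixing. We also prove that the manifold is homeomorphic to an infra-nilmanifold, and that $f$ is an almost one-to-one extension of an affine expanding map. These results apply to every map satisfying the volume condition of Oliveira and Viana.

## 1. Introduction

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge1$, and $f:M\to M$ is a $C^1$ local diffeomorphism of degree $p=\#f^{-1}(x)$. Measures are Borel probabilities, and MME means measure of maximal entropy. An ergodic measure is *expanding* if all its Lyapunov exponents are positive. Put $\mathcal Lg(x)=\sum_{f(y)=x}g(y)$. A *maximal eigenmeasure* is a measure $\mu$ with $\mathcal L^*\mu=p\mu$.

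### Previous results

Oliveira and Viana [OV] considered the open condition
$$\max_{0\le k<d}C_k(f)<p,\qquad C_k(f)=\max_x\|\Lambda^kDf(x)\|,\quad C_0(f)=1.\tag{OV}$$
They proved that $h_{\rm top}(f)=\log p$ and that every maximal eigenmeasure is an MME. They obtained uniqueness and full support when $f$ is also *topologically exact*, meaning that every nonempty open set has an iterate equal to $M$.

Later uniqueness theorems use either a transitivity hypothesis or quantitative control of the inverse branches.

* Varandas–Viana [VV] and Alves–Oliveira–Santana [AOS] proved finiteness of the set of ergodic equilibrium states for classes of non-uniformly expanding maps. Uniqueness in [VV] assumes exactness.
* Castro–Varandas [CV] proved uniqueness and a spectral gap when the non-contracting inverse branches have Lipschitz constants close to $1$. Condition (OV) gives no such bound.
* Pinheiro–Varandas [PV] proved that a strongly transitive $C^{1+}$ map with non-degenerate critical set has at most one expanding equilibrium state for each Hölder potential. Lima–Obata–Poletti [LOP] proved a related theorem for MMEs, also under a transitivity hypothesis.
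* Delplanque–Li [DL] proved finiteness and exponential mixing of ergodic MMEs for topologically mixing $C^\infty$ maps in a subclass of Buzzi's entropy-expanding maps [B].

On the topological side, Shub, Franks and Gromov [Sh, F, G] proved that every *uniformly* expanding map is conjugate to an affine expanding map of an infra-nilmanifold. I know of no earlier classification of the manifolds or maps satisfying (OV).

### New results

Our only standing hypothesis is:

> **(E)** Every ergodic measure with entropy at least $\log p$ is expanding.

By Lemma 3, (E) is equivalent to saying that *an MME exists and every ergodic MME is expanding*. Let
$$h_*=\sup\{h_\eta(f):\eta\text{ ergodic and not expanding}\},\qquad \sup\emptyset=-\infty .$$
Ruelle's inequality [R] gives $h_*\le\max_{0\le k<d}\log C_k(f)$. Hence **(OV) implies (E)**. More generally, (E) holds whenever $h_*<h_{\rm top}(f)$. This includes all $C^\infty$ entropy-expanding local diffeomorphisms [B].

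**Theorem A (uniqueness).** *Assume (E). Then $h_{\rm top}(f)=\log p$, and $f$ has exactly one MME $\mu$. It is also the only maximal eigenmeasure. There are $C,\kappa>0$ such that, for $0<\beta\le1$, $g\in C^\beta(M)$, $v\in L^1(\mu)$ and $n\ge1$,*
$$\Big\|p^{-n}\mathcal L^ng-\int g\,d\mu\Big\|_\infty\le Ce^{-\beta\kappa n}\|g\|_{C^\beta},\tag{1}$$
$$\Big|\int (v\circ f^n)\,g\,d\mu-\int v\,d\mu\int g\,d\mu\Big|\le Ce^{-\beta\kappa n}\|v\|_{L^1(\mu)}\|g\|_{C^\beta}.\tag{2}$$
*An open set $U$ has $\mu(U)>0$ if and only if $f^n(U)=M$ for some $n$.*

**Theorem B (rigidity).** *Assume (E). There are an infra-nilmanifold $N$, an affine expanding map $A:N\to N$, and a continuous surjection $\pi:M\to N$ with $\pi f=A\pi$, having the following properties.*

1. *The map $\pi$ is a homotopy equivalence and a uniform limit of homeomorphisms. In particular, $M$ is homeomorphic to $N$.*
2. *Let $Y=\{y:\#\pi^{-1}(y)=1\}$ and $X=\pi^{-1}Y$. Then $\pi$ conjugates $f|_X$ to $A|_Y$, we have $\mu(X)=1$, and $\pi_*\mu$ is the normalized volume of $N$.*
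3. *Every ergodic measure of $f$, respectively $A$, with entropy greater than $h_*$ gives full measure to $X$, respectively $Y$.*

**Theorem C (equilibrium states).** *Assume (E). Let $\varphi$ be a Hölder function whose pressure satisfies $P(\varphi)>h_*+\max\varphi$. Then $\varphi$ has exactly one equilibrium state. This applies in particular if $\max\varphi-\min\varphi<\log p-h_*$.*

Theorem A weakens (OV), removes the exactness assumption, and shows that exactness is equivalent to full support. Theorem B extends the Shub–Franks–Gromov classification to this non-uniform setting. Unlike [PV, LOP, DL], we do not allow critical points.

Since $C^\infty$ maps have MMEs [N], we also obtain an unconditional statement.

**Corollary.** *Suppose $M$ is not homeomorphic to an infra-nilmanifold. Then no $C^1$ local diffeomorphism of $M$ satisfies (OV), and every $C^\infty$ local diffeomorphism of $M$ has an ergodic MME with a nonpositive Lyapunov exponent.*

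### Examples and sharpness

*Condition (OV) does not imply transitivity.* Let $d\ge2$. Take a degree-two circle map $g$ with an attracting fixed point and $0<g'<2^{d/(d-1)}$. The product $g\times\dots\times g$ on $\mathbb T^d$, and every $C^1$-nearby map, satisfies (OV) and has a sink.

*The strict inequality in (OV) is necessary.* For any closed connected manifold $Z$ of positive dimension, the map $(x,z)\mapsto(2x,z)$ of $S^1\times Z$ has $\max_{k<d}C_k=p$. It has uncountably many ergodic MMEs, and $S^1\times Z$ need not be aspherical.

*It is not enough that some MME be expanding.* If $g$ is a circle diffeomorphism with two repelling fixed points, then $(x,z)\mapsto(2x,g(z))$ has two expanding MMEs.

### Method

The key step is Proposition 5. On a ball of *any* fixed radius in the universal cover, all but an exponentially small proportion of the inverse branches of $f^n$ contract. Because the ball can cover $M$, no transitivity is needed. The same estimate produces almost invariant functions on $\pi_1(M)$, which force polynomial growth.

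Several ingredients are borrowed. Deducing equidistribution from the contraction of most branches is familiar from complex dynamics [Ly]. Lemma 2 is Rokhlin's formula, used as in [OV]. The averaging argument in §4.1 is that of Coulhon and Saloff-Coste [CS], and the construction in §4.3 is that of Franks [F]. For deformations of a given Anosov map, an analogue of Theorem B(3) appears in [BF].

## 2. Entropy and exponents

Write $S_ng=\sum_{k<n}g\circ f^k$ and $\psi_n(x)=\log\|Df^n(x)^{-1}\|$. The sequence $\psi_n$ is subadditive, and the smallest Lyapunov exponent is $\lambda_{\min}=-\lim\psi_n/n$. For a measure $\sigma$, put $\langle\sigma\rangle_n=\frac1n\sum_{k<n}f^k_*\sigma$.

We use two standard facts. First, the entropy of an invariant measure is the average of the entropies of its ergodic components. The second comes from Misiurewicz's proof of the variational principle [W, proofs of Theorems 8.6 and 9.10].

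**(M)** Let $\varphi$ be continuous, let $n_j\to\infty$, and let $E_j$ be $(n_j,\varepsilon)$-separated sets, with $\varepsilon$ fixed. Put
$$Z_j=\sum_{y\in E_j}e^{S_{n_j}\varphi(y)},\qquad \sigma_j=Z_j^{-1}\sum_{y\in E_j}e^{S_{n_j}\varphi(y)}\delta_y.$$
Then every limit point $\eta$ of $\langle\sigma_j\rangle_{n_j}$ is invariant and satisfies $h_\eta(f)+\int\varphi\,d\eta\ge\liminf n_j^{-1}\log Z_j$.

Since $f$ is locally injective, there is $\varepsilon>0$ such that every set $f^{-n}(x)$ is $(n,\varepsilon)$-separated.

**Lemma 1.** *Suppose $n_j\to\infty$, $\langle\sigma_j\rangle_{n_j}\to\eta$, and $\liminf n_j^{-1}\int\psi_{n_j}d\sigma_j\ge0$. Then $\int\lambda_{\min}\,d\eta\le0$.*

*Proof.* Fix $m$. Cut an orbit segment into blocks of length $m$ in each of the $m$ possible ways, and use subadditivity. This gives $m\psi_n\le S_n\psi_m+K_m$, with $K_m$ independent of $n$. Hence $\int\psi_m\,d\eta\ge0$. Divide by $m$ and let $m\to\infty$. ∎

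Disintegrate an invariant measure $\eta$ along $f^n$ as $\eta=\int\eta^n_x\,d\eta(x)$, where $\eta_x^n$ is a probability on $f^{-n}(x)$. Let $H(\eta^n_x)$ be its Shannon entropy. If $\mathcal B$ is the Borel $\sigma$-algebra and $f^n$ is injective on each atom of a finite partition $\mathcal P$, then
$$H_\eta(\mathcal P\mid f^{-n}\mathcal B)=\int H(\eta_x^n)\,d\eta(x).\tag{3}$$

**Lemma 2.** *If $\eta$ is ergodic and expanding, then $nh_\eta(f)=\int H(\eta^n_x)\,d\eta(x)$ for all $n\ge1$. In particular, $h_\eta(f)\le\log p$, and equality implies that $\eta$ is a maximal eigenmeasure.*

*Proof.* Choose $m$ and $c>0$ with $\int\psi_m\,d\eta<-c$. Choose $\delta>0$ such that $f$ is injective on sets of diameter less than $\delta$, and
$$\operatorname{dist}(x,y)\le e^{\psi_m(x)+c}\operatorname{dist}(f^mx,f^my)\quad\text{whenever }\operatorname{dist}(x,y)<\delta.$$
Let $\mathcal P$ be a finite Borel partition of diameter less than $\delta$.

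For almost every $x$ we have $S_n(\psi_m+c)(x)\to-\infty$. So, for some $0\le i<m$, the sums $\sum_{j<J}(\psi_m(f^{i+jm}x)+c)$ are unbounded below. If $y$ has the same $\mathcal P$-itinerary as $x$, iterating the displayed inequality gives $f^ix=f^iy$. Local injectivity then gives $x=y$.

Thus $\mathcal P$ is a one-sided generator for $f$, and $\mathcal P_n=\bigvee_{k<n}f^{-k}\mathcal P$ is one for $f^n$. Therefore $nh_\eta(f)=H_\eta(\mathcal P_n\mid f^{-n}\mathcal B)$, and (3) applies.

Finally, $H(\eta^1_x)\le\log p$, with equality only for the uniform distribution. If almost every $\eta_x^1$ is uniform, then $\mathcal L^*\eta=p\eta$. ∎

**Lemma 3.** *Under (E), $h_{\rm top}(f)=\log p$ and an MME exists. Every MME is a maximal eigenmeasure and has $\lambda_{\min}>0$ almost everywhere.*

*Conversely, (E) holds if an MME exists and every ergodic MME is expanding. It also holds if $h_*<h_{\rm top}(f)$.*

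*Proof.* Under (E), Lemma 2 bounds the entropy of every ergodic measure by $\log p$. Applying (M) with $\varphi=0$ to the sets $f^{-n}(x)$ gives a measure of entropy at least $\log p$. Almost every ergodic component of an MME has entropy $\log p$. It is therefore expanding, and a maximal eigenmeasure by Lemma 2.

Under either of the converse hypotheses, Lemma 2 and the variational principle give $h_{\rm top}(f)\le\log p$. An ergodic measure of entropy at least $\log p$ is then an MME, and so is expanding. ∎

## 3. Most inverse branches contract globally

Let $q:\tilde M\to M$ be the universal Riemannian cover, with deck group $\Gamma$ and base point $o$. A lift $F$ of $f$ is a diffeomorphism of $\tilde M$. Put $G=F^{-1}$. There is an injective homomorphism $\Phi:\Gamma\to\Gamma$ with $F\gamma=\Phi(\gamma)F$, so that
$$G^n\Phi^n(\gamma)=\gamma G^n.$$

Choose a set $T_n$ of representatives of the cosets $\Phi^n(\Gamma)\gamma$, and write
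$$y_{n,\gamma}(x)=qG^n(\gamma x).$$
This depends only on the coset of $\gamma$. For each $x\in\tilde M$, the map $t\mapsto y_{n,t}(x)$ is a bijection from $T_n$ to $f^{-n}(qx)$. In particular, $\#T_n=p^n$.

Different branches remain separated even when evaluated at different nearby points.

**Lemma 4.** *There is $\varepsilon>0$ with the following property. Let $n\ge1$, $t,t'\in T_n$ and $\operatorname{dist}(x,x')\le\varepsilon$. If*
$$\operatorname{dist}\big(f^ky_{n,t}(x),f^ky_{n,t'}(x')\big)\le\varepsilon\quad\text{for }0\le k<n,$$
*then $t=t'$.*

*Proof.* Let $K=\max(1,\|Df\|_\infty)$. Choose $\varepsilon$ so that every nontrivial deck transformation moves every point by more than $(K+1)\varepsilon$. The assumed inequality also holds for $k=n$, because $\operatorname{dist}(x,x')\le\varepsilon$.

Put $z=G^n(tx)$. Choose $\gamma\in\Phi^n(\Gamma)t'$ such that $z'=G^n(\gamma x')$ is within $\varepsilon$ of $z$.

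Suppose that $k<n$ and $\operatorname{dist}(F^kz,F^kz')\le\varepsilon$. Then $F^{k+1}z'$ is within $K\varepsilon$ of $F^{k+1}z$. By hypothesis, some deck translate of $F^{k+1}z'$ is within $\varepsilon$ of $F^{k+1}z$. Our choice of $\varepsilon$ forces this deck transformation to be the identity.

By induction, $\operatorname{dist}(tx,\gamma x')\le\varepsilon$. Hence $\operatorname{dist}(tx',\gamma x')\le2\varepsilon$, so $\gamma=t$, and $t=t'$. ∎

For $R>0$, let $B_R\subset\tilde M$ be the closed ball of radius $R$ about $o$. Define
$$a_n(\gamma)=\max_{x\in B_{2R}}\|DG^n(\gamma x)\|=\max_{x\in B_{2R}}e^{\psi_n(y_{n,\gamma}(x))}.$$
This depends only on $\Phi^n(\Gamma)\gamma$. A minimizing geodesic between points of $B_R$ lies in $B_{2R}$. Therefore $G^n\gamma$ is $a_n(\gamma)$-Lipschitz on $B_R$.

Given $R$ and $\kappa>0$, call $\gamma$ *$n$-good* if $a_n(\gamma)\le e^{-\kappa n}$, and *$n$-bad* otherwise.

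**Proposition 5.** *Assume (E). For every $R>0$ there are $C,\kappa>0$ such that, for all $n\ge1$,*
$$\#\{t\in T_n:t\text{ is }n\text{-bad}\}\le Ce^{-\kappa n}p^n.$$

*Proof.* Suppose not. Then there are $n_j\to\infty$ such that at least $e^{-n_j/j}p^{n_j}$ elements $t\in T_{n_j}$ satisfy $a_{n_j}(t)>e^{-n_j/j}$. For each of them, choose $x_t\in B_{2R}$ attaining the maximum.

Cover $B_{2R}$ by a fixed number $J$ of sets of diameter at most $\varepsilon$. One of these sets contains $x_t$ for at least a proportion $1/J$ of the chosen $t$. By Lemma 4, the corresponding points $y_{n_j,t}(x_t)$ form an $(n_j,\varepsilon)$-separated set $E_j$. It satisfies
$$\#E_j\ge J^{-1}e^{-n_j/j}p^{n_j},\qquad \psi_{n_j}>-n_j/j\ \text{ on }E_j.$$

Let $\sigma_j$ be the uniform measure on $E_j$, and let $\eta$ be a limit point of $\langle\sigma_j\rangle_{n_j}$. By (M), $h_\eta(f)\ge\log p$. By Lemma 1, $\int\lambda_{\min}\,d\eta\le0$. This contradicts Lemma 3. ∎

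From now on, (E) is assumed, and constants denoted $C$ may change from line to line.

### Proof of Theorem A

Take $R\ge\operatorname{diam}M$, so that $q(B_R)=M$. For $x,x'\in B_R$, compare $g(y_{n,t}(x))$ with $g(y_{n,t}(x'))$, separately for good and bad $t$. Proposition 5 gives
$$p^{-n}|\mathcal L^ng(qx)-\mathcal L^ng(qx')|\le\big((2Re^{-\kappa n})^\beta+2Ce^{-\kappa n}\big)\|g\|_{C^\beta}.$$

Any maximal eigenmeasure $\mu$ satisfies $\int p^{-n}\mathcal L^ng\,d\mu=\int g\,d\mu$. It therefore satisfies (1), which determines it uniquely. By Lemma 3, there is exactly one MME, and it is this eigenmeasure.

Estimate (2) follows from (1) and the identity
$$\int(v\circ f^n)g\,d\mu=\int v\,p^{-n}\mathcal L^ng\,d\mu.$$

If $U$ is open and $\mu(U)>0$, choose a Lipschitz function $g\ge0$ supported in $U$ with $\int g\,d\mu>0$. By (1), $\mathcal L^ng>0$ everywhere for large $n$, so $f^n(U)=M$. Conversely, if $f^n(U)=M$, then $\mathcal L^n1_U\ge1$, so $\mu(U)\ge p^{-n}$. ∎

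## 4. Proof of Theorem B

We use the following published results.

**(G)** A finitely generated group of polynomial growth is virtually nilpotent [G].

**(I)** Let $\Gamma$ be finitely generated, torsion-free and virtually nilpotent. Then $\Gamma$ embeds in $L\rtimes\operatorname{Aut}(L)$ for a simply connected nilpotent Lie group $L$, so that it acts on $L$ freely, properly, cocompactly, and isometrically for a left-invariant metric. The subgroup $\Gamma_0=\Gamma\cap L$ has finite index in $\Gamma$ and is a cocompact lattice in $L$. Every isomorphism of $\Gamma$ onto a finite-index subgroup is conjugation by an element of $L\rtimes\operatorname{Aut}(L)$. The quotient $\Gamma\backslash L$ is called an infra-nilmanifold. These are the generalized Bieberbach theorems of Auslander and Lee–Raymond; see [LR, D].

**(C)** Let $\pi$ be a continuous surjection between closed manifolds of the same dimension $d$. Suppose its fibres are *cellular*: each has arbitrarily small neighbourhoods that are open cells, that is, homeomorphic to $\mathbb R^d$. Then $\pi$ is a uniform limit of homeomorphisms. This is classical for $d\le2$. It is due to Armentrout [A] for $d=3$, Quinn [Q] for $d=4$, and Siebenmann [Si] for $d\ge5$.

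### 4.1. The fundamental group

**Lemma 6.** *Every compact subset of $\tilde M$ lies in a relatively compact open cell. Consequently $\tilde M$ is contractible and $\Gamma$ is torsion-free.*

*Proof.* Fix $R$. For large $n$ there is an $n$-good $t$, and $G^n(tB_R)$ lies in an open ball of radius less than the injectivity radius. The preimage of that ball under the homeomorphism $G^nt$ is the required cell.

All homotopy groups of $\tilde M$ therefore vanish. The fundamental group of an aspherical manifold is torsion-free. ∎

**Lemma 7.** *The group $\Gamma$ has polynomial growth.*

*Proof.* Let $S$ be a finite symmetric generating set. Apply Proposition 5 with $R$ so large that $so\in B_R$ for all $s\in S$.

Choose a smooth compactly supported function $b\ge0$ on $\tilde M$ with $\sum_\gamma b(\gamma x)=1$ for all $x$. The number of nonzero terms in this sum is bounded by a constant $J$. Hence
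$$\sum_\gamma|b(\gamma x)-b(\gamma x')|\le\min\{2,\ 2J\operatorname{Lip}(b)\operatorname{dist}(x,x')\}.\tag{4}$$

Define $u_n:\Gamma\to[0,1]$ by $u_n(\gamma)=b(G^n(\gamma o))$. Each element of $\Gamma$ is uniquely of the form $\Phi^n(\delta)t$ with $\delta\in\Gamma$ and $t\in T_n$. Moreover,
$$u_n(\Phi^n(\delta)t)=b(\delta G^n(to)),\qquad u_n(\Phi^n(\delta)ts)=b(\delta G^n(tso)).$$
Sum first over $\delta$ and then over $t$. Using (4) and Proposition 5, we obtain a constant $K>0$ such that
$$\|u_n\|_{\ell^1}=p^n,\qquad\#\operatorname{supp}u_n\le Jp^n,\qquad\|u_n(\cdot\,s)-u_n\|_{\ell^1}\le Ke^{-\kappa n}p^n\quad(s\in S).$$

Let $W_r$ be the word ball of radius $r\le e^{\kappa n}/(2K)$, and put
$$\bar u_n=\frac1{\#W_r}\sum_{\gamma\in W_r}u_n(\cdot\,\gamma).$$
Right translations preserve the $\ell^1$ norm, so the triangle inequality gives $\|\bar u_n-u_n\|_{\ell^1}\le p^n/2$. Also $\bar u_n\le p^n/\#W_r$ pointwise. Therefore
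$$\frac{p^n}{2}\le\sum_{\gamma\in\operatorname{supp}u_n}\bar u_n(\gamma)\le\frac{Jp^{2n}}{\#W_r}.$$
Thus $\#W_r\le2Jp^n$. Taking the least admissible $n$ gives $\#W_r\le Cr^{(\log p)/\kappa}$ for $r\ge1$. ∎

By (G) and (I), we obtain an infra-nilmanifold $N=\Gamma\backslash L$ and an affine bijection $\tilde A(z)=a\,\alpha(z)$ of $L$, where $a\in L$ and $\alpha\in\operatorname{Aut}(L)$, such that $\tilde A\gamma=\Phi(\gamma)\tilde A$. It induces a covering $A:N\to N$ of degree $p$. Since $L$ is contractible, there is a continuous $\Gamma$-equivariant map $\Pi_0:\tilde M\to L$.

### 4.2. The affine model is expanding

**Lemma 8.** *Every eigenvalue of $D\alpha$ at the identity has modulus greater than $1$.*

*Proof.* Let $\mathfrak l$ be the Lie algebra of $L$. Each successive quotient of its lower central series is an equivariant quotient of a tensor power of $\mathfrak l/[\mathfrak l,\mathfrak l]$. So it suffices to consider eigenvalues on $\mathfrak l/[\mathfrak l,\mathfrak l]$.

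Suppose one of them, $\lambda$, has $|\lambda|\le1$. Then there is a nonzero continuous homomorphism $\chi:L\to(\mathbb C,+)$ with $\chi\alpha=\lambda\chi$. Since $\Gamma_0$ is cocompact, $\chi(s)\ne0$ for some $s\in\Gamma_0$.

Put $\Theta=\chi\circ\Pi_0$. For $\gamma\in\Gamma_0$ we have
$$\Theta(\gamma x)=\Theta(x)+\chi(\gamma),\qquad \Phi(\gamma)=a\alpha(\gamma)a^{-1}\in\Gamma_0,\qquad\chi(\Phi(\gamma))=\lambda\chi(\gamma).$$
By cocompactness, $|\Theta(x)-\Theta(x')|\le C$ whenever $\operatorname{dist}(x,x')\le1$. The function $\Theta\circ F-\lambda\Theta$ is $\Gamma_0$-invariant, and hence bounded. Since $|\lambda|\le1$, telescoping gives
$$|\Theta\circ F^n-\lambda^n\Theta|\le Cn.\tag{5}$$

Apply Proposition 5 with $so\in B_R$. Choose a finite-index normal subgroup of $\Gamma$ contained in $\Phi^n(\Gamma)\cap\Gamma_0$, and count in the finite quotient group. The proportion of $\gamma$ for which some $\gamma s^j$, $0\le j<n^2$, is $n$-bad is at most $Cn^2e^{-\kappa n}$. The proportion lying in $\Gamma_0$ is the constant $1/[\Gamma:\Gamma_0]$. So for large $n$ there is $\gamma\in\Gamma_0$ for which all these $\gamma s^j$ are $n$-good.

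Put $x=G^n(\gamma o)$ and $x'=G^n(\gamma s^{n^2}o)$. For large $n$ we have $\operatorname{dist}(x,x')\le n^2Re^{-\kappa n}\le1$. Then (5) gives
$$n^2|\chi(s)|=|\Theta(F^nx')-\Theta(F^nx)|\le2Cn+C.$$
This is impossible for large $n$. ∎

Since the metric on $L$ is left-invariant, there is $\rho<1$ with $\operatorname{Lip}(\tilde A^{-n})\le C\rho^n$.

### 4.3. The semiconjugacy

The maps $\Pi_n=\tilde A^{-n}\Pi_0F^n$ are $\Gamma$-equivariant. So $\operatorname{dist}(\Pi_1,\Pi_0)$ is bounded, and $\operatorname{dist}(\Pi_{n+1},\Pi_n)\le C\rho^n$. They converge uniformly to an equivariant map $\Pi$ with $\Pi F=\tilde A\Pi$.

The induced map $\pi:M\to N$ satisfies $\pi f=A\pi$ and is an isomorphism on fundamental groups. Both manifolds are aspherical, so $\pi$ is a homotopy equivalence. Homology with coefficients in $\mathbb Z/2$ shows that $\dim N=d$ and that $\pi$ is onto.

We record three consequences of the construction.

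**(a)** The fibres of $\Pi$ have diameter at most some $r_0>0$. This follows from equivariance, since both actions are proper and cocompact.

**(b)** The map $f$ sends $\pi^{-1}(y)$ bijectively onto $\pi^{-1}(Ay)$. Indeed, $F$ sends $\Pi^{-1}(z)$ bijectively onto $\Pi^{-1}(\tilde Az)$. Since $\Gamma$ acts freely on $L$, the map $q$ identifies each fibre of $\Pi$ with a fibre of $\pi$.

**(c)** If $\operatorname{dist}(\xi,\xi')\le r$ and $0\le k\le n$, then
$$\operatorname{dist}(\pi f^kqG^n\xi,\ \pi f^kqG^n\xi')\le C(r)\rho^{n-k}.\tag{6}$$
Indeed, $\Pi F^kG^n=\tilde A^{k-n}\Pi$, and $\operatorname{dist}(\Pi\xi,\Pi\xi')$ is bounded in terms of $r$.

*Proof of B(1).* By (a) and Lemma 6, there is a relatively compact open cell $V$ such that every fibre of $\Pi$ lies in a deck translate of $V$. Given $z\in L$, choose $\gamma_n$ with $\Pi^{-1}(\tilde A^nz)\subset\gamma_nV$.

The open cell $V_n=G^n(\gamma_nV)$ contains $\Pi^{-1}(z)$, and $\operatorname{diam}\Pi(V_n)\le C\rho^n$. For large $n$, equivariance implies that $q$ is injective on $V_n$. By compactness of $M$, the cells $q(V_n)$ eventually lie in any given neighbourhood of the corresponding fibre of $\pi$. Thus the fibres are cellular, and (C) applies. ∎

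### 4.4. Nontrivial fibres carry little entropy

The function $y\mapsto\operatorname{diam}\pi^{-1}(y)$ is upper semicontinuous, so $Y$ is Borel. By (b), $A^{-1}Y=Y$ and $f^{-1}X=X$. Since $\pi$ is a closed map, $\pi:X\to Y$ is a homeomorphism. In particular, a measure carried by $Y$ has exactly one lift to $M$.

**Lemma 9.** *If $\nu$ is ergodic for $A$ and $\nu(Y)=0$, then $\nu=\pi_*\eta$ for some ergodic non-expanding measure $\eta$.*

*Proof.* Choose a $\nu$-generic point $y\notin Y$, a lift $z\in L$ of $y$, and distinct points $x,x'\in\Pi^{-1}(z)$. By (a), $\operatorname{dist}(F^nx,F^nx')\le r_0$ for all $n$. So a minimizing geodesic from $F^nx$ to $F^nx'$ contains a point $\xi_n$ with
$$\|DG^n(\xi_n)\|\ge\operatorname{dist}(x,x')/r_0.$$

Let $\eta'$ be a limit point of $\langle\delta_{qG^n\xi_n}\rangle_n$. Lemma 1 gives $\int\lambda_{\min}\,d\eta'\le0$. Applying (6) to $\xi_n$ and $F^nx$ gives $\pi_*\eta'=\nu$.

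Since $\nu$ is ergodic, almost every ergodic component of $\eta'$ projects to $\nu$. A set of components of positive measure is non-expanding. ∎

**Lemma 10.** *If $\eta$ is ergodic and expanding, then $h_{\pi_*\eta}(A)=h_\eta(f)$.*

*Proof.* Let $\mathcal Q$ be a finite Borel partition of $N$ such that $A$ is injective on each atom. By (b), $f$ is injective on each atom of $\mathcal P=\pi^{-1}\mathcal Q$. By Lemma 2 and (3),
$$h_\eta(f)=H_\eta(\mathcal P\mid f^{-1}\mathcal B)\le H_\eta\Big(\mathcal P\,\Big|\bigvee_{k\ge1}f^{-k}\mathcal P\Big)=h_{\pi_*\eta}(A,\mathcal Q)\le h_{\pi_*\eta}(A).$$
The reverse inequality holds for every factor. ∎

*Proof of B(2).* The map $A$ has constant Jacobian, necessarily equal to its degree $p$. So the normalized volume of $N$ is a maximal eigenmeasure for $A$. By Theorem A applied to $A$, it is ergodic and has entropy $\log p$.

If $Y$ had volume zero, Lemma 9 would give a non-expanding ergodic measure of entropy at least $\log p$, contrary to (E). Hence $Y$ has full volume. The unique lift of the volume is invariant and has entropy $\log p$, so it equals $\mu$. ∎

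*Proof of B(3).* If $\nu$ is ergodic for $A$ and $\nu(Y)=0$, Lemma 9 gives $h_\nu(A)\le h_*$. This proves the claim for $A$.

If $\eta$ is ergodic for $f$ and $h_\eta(f)>h_*$, then $\eta$ is expanding. By Lemma 10, $h_{\pi_*\eta}(A)>h_*$. Therefore $\eta(X)=\pi_*\eta(Y)=1$. ∎

## 5. Proof of Theorem C

The last sentence of the theorem follows from $P(\varphi)\ge\log p+\min\varphi$. Let $\beta$ be a Hölder exponent of $\varphi$, and subtract a constant so that $P(\varphi)=0$.

**Step 1: existence.** Choose ergodic measures $\eta_j\to\eta$ with $h_{\eta_j}(f)+\int\varphi\,d\eta_j\to0$. Their entropies eventually exceed $h_*$, so Lemma 10 applies to them. Entropy is upper semicontinuous for the expanding map $A$. Hence
$$h_\eta(f)\ge h_{\pi_*\eta}(A)\ge\limsup_j h_{\pi_*\eta_j}(A)=\limsup_j h_{\eta_j}(f),$$
and $\eta$ is an equilibrium state.

Almost every ergodic component of an equilibrium state is an equilibrium state, and so has entropy greater than $h_*$. Thus **every equilibrium state is carried by $X$ and has $\lambda_{\min}>0$ almost everywhere**.

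**Step 2: bad branches have small weight.** Fix $R>\operatorname{diam}M+1$, and put $w_n(t,x)=e^{S_n\varphi(y_{n,t}(x))}$. We claim that there are $K,\kappa>0$ such that
$$\sum_{t\in T_n,\ t\text{ is }n\text{-bad}}w_n(t,x)\le Ke^{-\kappa n}\qquad(x\in B_R,\ n\ge1).\tag{7}$$

Otherwise there are $n_j\to\infty$ and $x_j\in B_R$ such that the set $I_j=\{t\in T_{n_j}:a_{n_j}(t)>e^{-n_j/j}\}$ satisfies
$$\sum_{t\in I_j}w_{n_j}(t,x_j)\ge e^{-n_j/j}.$$
Give $I_j$ the probability proportional to these weights. Let $\sigma_j$ be its image under $t\mapsto y_{n_j,t}(x_j)$. Let $\sigma_j'$ be its image under $t\mapsto y_{n_j,t}(\xi_t)$, where $\xi_t\in B_{2R}$ attains $a_{n_j}(t)$.

Pass to a subsequence so that $\langle\sigma_j\rangle_{n_j}\to\eta$ and $\langle\sigma'_j\rangle_{n_j}\to\eta'$. By (M), $\eta$ is an equilibrium state, so $\eta(X)=1$. By (6), $\pi_*\eta'=\pi_*\eta$, and hence $\eta'=\eta$. But Lemma 1 gives $\int\lambda_{\min}\,d\eta'\le0$. This contradicts Step 1 and proves (7).

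**Step 3: a positive eigenfunction.** Put $\mathcal L_\varphi g=\mathcal L(e^\varphi g)$. Let $M_n$ and $m_n$ be the maximum and minimum of $\mathcal L_\varphi^n1$. We first show that
$$m_n\le1\le M_n.\tag{8}$$
The sequence $m_n$ is supermultiplicative. Its exponential growth rate is at most $P(\varphi)=0$, because the sets $f^{-n}(x)$ are separated. This gives the first inequality. For an ergodic equilibrium state $\eta$, Lemma 2 and Jensen's inequality give
$$0=\int\Big(H(\eta_x^n)+\int S_n\varphi\,d\eta^n_x\Big)d\eta(x)\le\int\log\mathcal L^n_\varphi1\,d\eta,\tag{9}$$
which gives the second.

For $\ell\ge1$, let $T_{n,\ell}$ be the set of $t\in T_n$ that are $k$-good for every $\ell\le k\le n$. Put $\tau_\ell=K\sum_{k\ge\ell}e^{-\kappa k}$.

The branches in a fixed coset $\Phi^k(\Gamma)t$ give exactly the $f^{n-k}$-preimages of $y_{k,t}(x)$. So (7) yields, for $x\in B_R$,
$$\sum_{t\in T_n\setminus T_{n,\ell}}w_n(t,x)\le\sum_{k=\ell}^nKe^{-\kappa k}M_{n-k}\le\tau_\ell\max_{i<n}M_i.\tag{10}$$

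Next, $S_n\varphi(y_{n,t}(x))=\sum_{k=1}^n\varphi(y_{k,t}(x))$. For $t\in T_{n,\ell}$, the Lipschitz constant of $y_{k,t}$ on $B_R$ is at most $e^{-\kappa k}$ if $\ell\le k\le n$, and at most $\|Df^{-1}\|_\infty^k$ if $k<\ell$. Hence there is $D_\ell$, independent of $n$, such that
$$\frac{w_n(t,x)}{w_n(t,x')}\le e^{D_\ell\operatorname{dist}(x,x')^\beta}\le Q_\ell:=e^{D_\ell(2R)^\beta}\qquad(t\in T_{n,\ell},\ x,x'\in B_R).\tag{11}$$

Choose $\ell$ with $\tau_\ell\le1/2$. By (8), (10) and (11),
$$M_n\le Q_\ell+\tfrac12\max_{i<n}M_i.$$
Thus $M^*=\sup_nM_n$ is finite. For every $\ell$, (10) and (11) now give
$$|\mathcal L_\varphi^n1(qx)-\mathcal L_\varphi^n1(qx')|\le M^*\big(e^{D_\ell\operatorname{dist}(x,x')^\beta}-1+\tau_\ell\big).$$
So the functions $\mathcal L^n_\varphi1$ are equicontinuous.

From now on, fix $\ell$ with $\tau_\ell M^*\le1/2$, and put $\underline w_n(t)=\min_{x\in B_R}w_n(t,x)$. Applying (8), (10) and (11) at a maximum point of $\mathcal L_\varphi^n1$ gives
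$$\frac1{2Q_\ell}\le\sum_{t\in T_{n,\ell}}\underline w_n(t)\le m_n\le1.\tag{12}$$
By the Arzelà–Ascoli theorem, a subsequence of $\frac1n\sum_{k<n}\mathcal L_\varphi^k1$ converges uniformly to a continuous function $u>0$ with $\mathcal L_\varphi u=u$.

**Step 4: uniqueness.** Let $\eta$ be an ergodic equilibrium state. The numbers
$$\omega_x^n(y)=e^{S_n\varphi(y)}u(y)/u(x),\qquad y\in f^{-n}(x),$$
form a probability vector. The equality in (9) and the invariance of $\eta$ give
$$\int\sum_y\eta_x^n(y)\log\frac{\omega_x^n(y)}{\eta_x^n(y)}\,d\eta(x)=0.$$
By the equality case of Jensen's inequality, $\eta^n_x=\omega_x^n$ for almost every $x$.

Let $g$ be Lipschitz. As in (11), the oscillation of $S_ng\circ y_{n,t}$ on $B_R$ is bounded by a constant $C$, uniformly in $n$ and $t\in T_{n,\ell}$. For $x\in B_R$ we also have $\omega_{qx}^n(y_{n,t}(x))\ge\underline w_n(t)\min u/\max u$. Consequently,
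$$\sum_{t\in T_{n,\ell}}\underline w_n(t)\,\Big|\frac{S_ng(y_{n,t}(o))}n-\int g\,d\eta\Big|
\le\frac{\max u}{\min u}\int\Big|\frac{S_ng}n-\int g\,d\eta\Big|\,d\eta+\frac Cn.$$
The right side tends to zero by the ergodic theorem. By (12),
$$\int g\,d\eta=\lim_{n\to\infty}\frac{\sum_{t\in T_{n,\ell}}\underline w_n(t)\,S_ng(y_{n,t}(o))}{n\sum_{t\in T_{n,\ell}}\underline w_n(t)}.$$
This expression does not depend on $\eta$. So there is only one ergodic equilibrium state, and therefore only one equilibrium state. ∎
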